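\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tp}{\widetilde{p}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\title{Inference for Multivariate Normal Mixtures\\ without an Upper Bound on the Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The penalized maximum likelihood estimator of a $d$-variate normal mixture is known to be strongly consistent when an upper bound on the number of components is given. We remove this bound and determine how much penalization is needed. With means and covariance matrices unrestricted, a penalized likelihood maximized over all finite mixtures recovers both the order and the mixing distribution almost surely. For the penalty of Chen and Tan, with a weight $a_n$ decaying at most polynomially, the critical charge per component is $\frac12\lfloor (d+1)^2/4\rfloor\log(1/a_n)$, to within order $\log\log n$. In particular, for $a_n=n^{-\alpha}$, BIC is strongly consistent if $\alpha<2+1/\lceil d/2\rceil$, and it selects a diverging number of components if $\alpha$ exceeds this value. For bounded order we give a condition on the penalty that is sufficient for consistency and, among monotone eigenvalue penalties, also necessary. The results rest on an almost sure bound for the likelihood ratio that holds for all finite normal mixtures simultaneously.

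\medskip\noindent
\emph{Key words:} Multivariate normal mixture, Penalized likelihood, Order selection, BIC, Strong consistency.
\end{abstract}

\section{Introduction}

The likelihood of a normal mixture with unequal covariance matrices has no maximum, because a component can collapse onto a few observations \cite{day}. The usual remedies are constraints and penalties. In one dimension, Hathaway \cite{hat} bounded the ratios of the variances. Tanaka and Takemura \cite{tt} showed that a lower bound $\exp(-n^\gamma)$, $0<\gamma<1$, on the scale parameters suffices for consistency. Univariate penalized estimators were shown to be consistent in \cite{cri,ctz,tan}. Chen and Tan \cite{ct} proved strong consistency of the penalized maximum likelihood estimator (PMLE) in every dimension, provided that an upper bound on the order is known. A step of their proof was corrected by Alexandrovich \cite{ale}. See \cite{chen} for a review.

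In practice the order is chosen from the data, most often by the Bayesian information criterion (BIC). Keribin \cite{ker} proved that BIC is consistent for bounded order and compact parameter space, under linear independence conditions on the derivatives of the kernel. For the normal kernel with unknown covariance matrix, the first and second derivatives are linearly dependent \cite{hn}. Nguyen and Nguyen \cite{nn} dispense with such conditions. They retain compactness and the bound on the order, and they need a charge per component of larger order than $\log n$. Coding arguments such as those of \cite{cgg} need no bound on the order, but they too require more than the BIC penalty. The closest result is that of Gassiat and van Handel \cite{gvh}. They established strong consistency without a bound on the order for \emph{location} mixtures, and identified $\log\log n$ as the minimal charge on compact parameter sets. For BIC and normal kernels, their means are confined to a ball of radius $o(\sqrt{\log n})$. Local entropy bounds for normal location mixtures have recently been sharpened in \cite{cw,hm}. We know of no proof that BIC is consistent for normal mixtures with unrestricted covariance matrices, even when the order is bounded.

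In this paper, the means, the covariance matrices and the order are all left free. We bound the log-likelihood ratio of every finite mixture by a sum over its components of an explicit function of the eigenvalues, with a remainder of order $\log\log n$ per component. This has three consequences.
\begin{enumerate}
\item The consistency theorem of \cite{ct} holds with no bound on the order, once each component is charged a suitable amount, and the order itself is then recovered.
\item For the penalty recommended in \cite{ct}, the critical charge can be computed. BIC lies above it for both of the weights used there.
\item For bounded order, the conditions of \cite{ct} can be replaced by one that cannot be weakened. For example, their coefficient $4(\log n)^2$ becomes the best possible constant $d/2$.
\end{enumerate}

Section 2 states the likelihood bounds and two consistency theorems. Section 3 gives the thresholds for the penalty of Chen and Tan and for BIC. All theorems are proved in the Appendix.

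\section{Penalized likelihood method}

\subsection{Bounds on the likelihood ratio}

Write $\varphi(x;\mu,\Sigma)$ for the normal density on $\R^d$ with mean $\mu$ and positive definite covariance matrix $\Sigma$. A mixing distribution $G$ of order $p=p(G)$ puts positive weights $\pi_1,\dots,\pi_p$ on distinct pairs $(\mu_j,\Sigma_j)$, and its density is
\[
f_G(x)=\sum_{j=1}^p\pi_j\varphi(x;\mu_j,\Sigma_j).
\]
Let $\GG_p$ be the set of mixing distributions of order at most $p$, and let $\GG=\bigcup_p\GG_p$. The observations $x_1,x_2,\dots$ are independent with density $f_0=f_{G_0}$, where $G_0\in\GG$ has order $p_0$. We put
\[
l_n(G)=\sum_{i=1}^n\log f_G(x_i),\qquad h^2(f,g)=\int(\sqrt f-\sqrt g)^2 .
\]

Two functions measure how much a nearly singular component can add to $l_n$. Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $\Sigma$. Let $\Sigma^{(r)}$ be obtained from $\Sigma$ by replacing $\lambda_i$ with $\max(\lambda_i,1)$ for all $i>r$. Define
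\[
\Psi(\Sigma)=\frac12\sum_{i=1}^d(d+2-2i)^+\log^+\frac1{\lambda_i},\qquad
\Phi(\Sigma)=\max_{1\le r\le d}\frac{d+1-r}{2}\log^+\frac1{|\Sigma^{(r)}|}.
\]
Roughly, $e^{\Psi}$ bounds the number of distinguishable positions and orientations of a component with these eigenvalues. The function $\Phi$ is the gain from passing a component that is flat in $r$ directions through $d+1-r$ observations. With
\[
\kappa=\lfloor (d+1)^2/4\rfloor=\max_r r(d+1-r)=\sum_{i=1}^d(d+2-2i)^+,
\]
we have
\begin{equation}\label{simple}
\max\{\Psi(\Sigma),\Phi(\Sigma)\}\le\frac\kappa2\log^+\frac1{\lambda_1},
\qquad
\Phi(\Sigma)\le\frac d2\log^+\frac1{|\Sigma|}.
\end{equation}

\begin{thm}\label{T1}
There are positive constants $C$ and $c$, depending only on $d$, and a constant $C_0$, depending also on $G_0$, with the following property. Almost surely, for all large $n$, the inequalities
\begin{align}
l_n(G)-l_n(G_0)&\le(1+\ve)\sum_{j=1}^p\Psi(\Sigma_j)+Cp\log\frac{\log n}{\ve}-\frac{\ve n}{48}h^2(f_G,f_0),\label{LR1}\\
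l_n(G)-l_n(G_0)&\le\sum_{j=1}^p\Phi(\Sigma_j)+C_0\,p\log n-c\,n\,h^2(f_G,f_0)\label{LR2}
\end{align}
hold simultaneously for all $G\in\GG$ and all $0<\ve\le1$, where $p=p(G)$.
\end{thm}

The remainder in \eqref{LR1} cannot be of smaller order than $\log\log n$, by the law of the iterated logarithm for a single normal mean. Theorems \ref{T2}(b) and \ref{T4}(b) below show that the terms in $\Phi$ and $\Psi$ are also needed.

\subsection{Consistency of the PMLE when the order is bounded}

As in \cite{ct}, we use an additive penalty,
\[
pl_n(G)=l_n(G)+\sum_{j=1}^{p(G)}\tp(\Sigma_j).
\]
The function $\tp$ may take the value $-\infty$, so constraints are included. It may also depend on the data, in which case conditions on it are to hold almost surely. We consider two conditions.
\begin{enumerate}
\item[A1.] $\tp(\Sigma)=o(n)$ for each fixed $\Sigma$.
\item[A2.] $\sup_\Sigma\{\tp(\Sigma)+\Phi(\Sigma)\}=o(n)$.
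\end{enumerate}
We call $\tp$ a \emph{monotone eigenvalue penalty} if it is nonrandom and nonpositive, depends only on the eigenvalues, and does not decrease when an eigenvalue below $1$ is replaced by $1$.

\begin{thm}\label{T2}
(a) Assume A1 and A2, and fix $p\ge p_0$. Almost surely, every sequence $\tilde G_n\in\GG_p$ with $pl_n(\tilde G_n)-pl_n(G_0)\ge-o(n)$ converges weakly to $G_0$.

(b) Let $\tp$ be a monotone eigenvalue penalty that satisfies A1 but not A2. For every $p\ge2$ there are $G_0$ of order $p$ and $\eta>0$ such that, almost surely, every sequence $G_n\in\GG_p$ converging weakly to $G_0$ satisfies
\[
pl_n(G_n)\le\sup_{\GG_p}pl_n-\eta n\quad\text{for infinitely many }n.
\]
Thus the PMLE either fails to exist or is inconsistent.
\end{thm}

Chen and Tan \cite{ct} assume A1, an upper bound $o(n)$ on the penalty, and the inequality $\tp(\Sigma)\le4(\log n)^2\log|\Sigma|$ whenever $|\Sigma|$ is below a multiple of $n^{-2d}$. By \eqref{simple}, these assumptions imply A2, so part (a) contains their Theorems 1 and 3. They still imply A2 when $4(\log n)^2$ is replaced by $d/2$. No smaller constant will do, by part (b) applied to multiples of $-\log^+(1/|\Sigma|)$.

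\subsection{Consistency of the PMLE when the order is not bounded}

To compare different orders, we charge an amount $b_n$ for each component:
\[
bl_n(G)=pl_n(G)-b_n\,p(G),\qquad G\in\GG.
\]
We require numbers $0<\ve_n\le1$ and $0<v_n\le b_n$ with the following properties.
\begin{enumerate}
\item[B1.] For all large $n$ and all $\Sigma$, $\ \tp(\Sigma)\le0$ and $\tp(\Sigma)+(1+\ve_n)\Psi(\Sigma)\le b_n-v_n$.
\item[B2.] $\log(\ve_n^{-1}\log n)=o(v_n)$, $\ b_n=o(n\ve_n)$, and $\tp(\Sigma)=o(v_n)$ for each fixed $\Sigma$.
\end{enumerate}
Condition B1 says that the charge exceeds, by a margin $v_n$, whatever a component can gain by becoming nearly singular. Condition B2 makes this margin dominate the random fluctuations, and keeps the charge small enough for true components to be retained.

\begin{thm}\label{T3}
Assume B1 and B2. Almost surely, every sequence $\tilde G_n\in\GG$ for which $bl_n(\tilde G_n)-bl_n(G_0)$ is bounded below satisfies
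\[
p(\tilde G_n)=p_0\quad\text{for all large }n,
\]
and its weights, means and covariance matrices, suitably labelled, converge to those of $G_0$.
\end{thm}

A maximizer of $bl_n$ over $\GG$ is therefore, for all large $n$, a PMLE computed with the true order. It shares any limit law of that estimator.

The theorem also applies to maximizers over any subfamily that contains $G_0$. Take, for instance, $\tp=-2\Psi$, $\ve_n=1$ and $v_n=b_n$, and restrict to $\Sigma_j=I$, where the penalty vanishes. It follows that for normal location mixtures every charge with $b_n/\log\log n\to\infty$ and $b_n=o(n)$ is strongly consistent. The cutoff on the means in \cite{gvh} is thus unnecessary.

\section{Choice of the penalty}

\subsection{The penalty of Chen and Tan}

Let $S_x$ be the sample covariance matrix and let $0<a_n\le1$ be nonrandom. The penalty recommended in \cite{ct} is
\begin{equation}\label{pen}
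\tp(\Sigma)=-a_n\{\tr(S_x\Sigma^{-1})-\log|S_x\Sigma^{-1}|-d\}.
\end{equation}
We have added $a_n(\log|S_x|+d)$ to their expression so that its maximum is zero. This amounts to a bounded change in $b_n$ and affects none of the results. For each order, the EM-algorithm of \cite{ct} applies without change. Put
\[
\gamma_n=\frac\kappa2\log\frac1{a_n}.
\]

\begin{thm}\label{T4}
Let the penalty be \eqref{pen}. In parts (b) to (d), assume that $\log(1/a_n)=O(\log n)$.
\begin{enumerate}
\item[(a)] Fix $p\ge2$. The PMLE over $\GG_p$ is strongly consistent at every $G_0\in\GG_p$ if and only if $\log(1/a_n)=o(n)$.
\item[(b)] For each fixed $p\ge p_0$, almost surely,
\[
\sup_{\GG_p}pl_n-pl_n(G_0)=(p-p_0)\gamma_n+O(\log\log n).
\]
\item[(c)] If $(b_n-\gamma_n)/\log\log n\to+\infty$ and $b_n=o(n)$, then the conclusion of Theorem \ref{T3} holds.
\item[(d)] If $(b_n-\gamma_n)/\log\log n\to-\infty$ and $b_n\ge0$, then almost surely, for every $p$, we have $\sup_{\GG_p}bl_n<\sup_{\GG}bl_n$ for all large $n$. That is, the selected order tends to infinity.
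\end{enumerate}
The same statements hold if \eqref{pen} is replaced by the constraint that all eigenvalues be at least $a_n$, where $a_n\to0$.
\end{thm}

For the constrained estimator, part (a) extends the normal case of \cite{tt} to all dimensions and replaces the sufficient rate $\exp(-n^\gamma)$ by the exact condition $a_n=e^{-o(n)}$.

Under \eqref{pen}, the supremum over $\GG_p$ is attained when $n>d$. Indeed, the penalty confines the $\Sigma_j$ to a compact set, and each $\mu_j$ may be projected onto the convex hull of the data in the metric given by $\Sigma_j^{-1}$. In case (c) the supremum over $\GG$ is also attained for large $n$, because inequality \eqref{master} below bounds the order of every $G$ that does as well as $G_0$.

\subsection{The Bayesian information criterion}

Each component has $(d+1)(d+2)/2$ parameters, so BIC corresponds to the charge $b_n=\frac14(d+1)(d+2)\log n$. Comparing it with $\gamma_n$ in Theorem \ref{T4} gives the following.

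\begin{cor}
Use the penalty \eqref{pen} with $a_n=n^{-\alpha}$, $\alpha\ge0$, and maximize BIC over all finite normal mixtures. Let
\[
\alpha_d=\frac{(d+1)(d+2)}{2\kappa}=2+\frac1{\lceil d/2\rceil}.
\]
If $\alpha<\alpha_d$, then almost surely the selected order equals $p_0$ for all large $n$ and the estimate converges to $G_0$. If $\alpha>\alpha_d$, then almost surely the selected order tends to infinity.
\end{cor}

The first few values are as follows.
\[
\begin{array}{|c|cccccc|}\hline
d&1&2&3&4&5&6\\ \hline
\kappa&1&2&4&6&9&12\\
\alpha_d&3&3&5/2&5/2&7/3&7/3\\ \hline
\end{array}
\]

\textbf{Summary.} The weights $a_n=n^{-1}$ and $a_n=n^{-1/2}$ used in \cite{ct} can be combined with BIC in every dimension. Selecting the order demands much more of the penalty than estimation at a given order does. The weight $a_n=n^{-4}$, for example, is consistent for estimation and makes BIC diverge. These statements are asymptotic and concern global maxima. They do not decide the case $b_n-\gamma_n=O(\log\log n)$, which includes $\alpha=\alpha_d$.

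\begin{thebibliography}{99}
\bibitem{ale} G. Alexandrovich, A note on the article `Inference for multivariate normal mixtures' by J. Chen and X. Tan, J. Multivariate Anal. 129 (2014) 245--248.
\bibitem{bgvv} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, Geometry of Isotropic Convex Bodies, Amer. Math. Soc., 2014.
\bibitem{cat} O. Catoni, PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning, IMS, 2007.
\bibitem{cgg} A. Chambaz, A. Garivier, E. Gassiat, A minimum description length approach to hidden Markov models with Poisson and Gaussian emissions. Application to order identification, J. Statist. Plann. Inference 139 (2009) 962--977.
\bibitem{chen} J. Chen, Consistency of the MLE under mixture models, Statist. Sci. 32 (2017) 47--63.
\bibitem{ct} J. Chen, X. Tan, Inference for multivariate normal mixtures, J. Multivariate Anal. 100 (2009) 1367--1383; arXiv:0805.3906.
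\bibitem{ctz} J. Chen, X. Tan, R. Zhang, Inference for normal mixtures in mean and variance, Statist. Sinica 18 (2008) 443--465.
\bibitem{cw} Jiafeng Chen, Y. Wu, Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation, arXiv:2605.02070.
\bibitem{cri} G. Ciuperca, A. Ridolfi, J. Idier, Penalized maximum likelihood estimator for normal mixtures, Scand. J. Statist. 30 (2003) 45--59.
\bibitem{day} N.E. Day, Estimating the components of a mixture of normal distributions, Biometrika 56 (1969) 463--474.
\bibitem{dud} R.M. Dudley, Central limit theorems for empirical measures, Ann. Probab. 6 (1978) 899--929.
\bibitem{gvh} E. Gassiat, R. van Handel, Consistent order estimation and minimal penalties, IEEE Trans. Inform. Theory 59 (2013) 1115--1128.
\bibitem{gv} S. Ghosal, A.W. van der Vaart, Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities, Ann. Statist. 29 (2001) 1233--1263.
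\bibitem{hat} R.J. Hathaway, A constrained formulation of maximum-likelihood estimation for normal mixture distributions, Ann. Statist. 13 (1985) 795--800.
\bibitem{hn} N. Ho, X. Nguyen, Convergence rates of parameter estimation for some weakly identifiable finite mixtures, Ann. Statist. 44 (2016) 2726--2755.
\bibitem{hm} S. Hundrieser, T. Manole, Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance, arXiv:2610.30109.
\bibitem{ker} C. Keribin, Consistent estimation of the order of mixture models, Sankhy\=a Ser. A 62 (2000) 49--66.
\bibitem{nn} H.D. Nguyen, T. Nguyen, Modifications of the BIC for order selection in finite mixture models, arXiv:2506.20124.
\bibitem{tan} K. Tanaka, Strong consistency of the maximum likelihood estimator for finite mixtures of location-scale distributions when penalty is imposed on the ratios of the scale parameters, Scand. J. Statist. 36 (2009) 171--184.
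\bibitem{tt} K. Tanaka, A. Takemura, Strong consistency of the maximum likelihood estimator for finite mixtures of location-scale distributions when the scale parameters are exponentially small, Bernoulli 12 (2006) 1003--1017.
\bibitem{war} H.E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968) 167--178.
\bibitem{ys} S.J. Yakowitz, J.D. Spragins, On the identifiability of finite mixtures, Ann. Math. Statist. 39 (1968) 209--214.
\bibitem{zha} T. Zhang, From $\epsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation, Ann. Statist. 34 (2006) 2180--2210.
\bibitem{zk} Y. Zhang, J. Kileel, Covering number of real algebraic varieties and beyond: improved bounds and applications, arXiv:2311.05116.
\end{thebibliography}

\section*{Appendix}

Throughout, $C$ and $c$ denote positive constants that depend only on $d$, while $C_0$ and $c_0$ may also depend on $G_0$. Their values may change from line to line. We use $h^2(f,g)\le\|f-g\|_1$ and, for densities, $\|f-g\|_1\le2h(f,g)$. We also use that a slab of width $\delta$ has $f_0$-probability at most $C_0\delta$.

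The plan for Theorem \ref{T1} is as follows. Once the rough position and shape of each component are fixed, the mixture density is almost a polynomial in its parameters. Lemma \ref{L1} bounds the likelihood ratio over such a polynomial family, with no identifiability assumption. Lemma \ref{L2} counts the positions and shapes.

Several devices are borrowed. The change of measure with a fractional power of the likelihood follows \cite{cat,zha}. Polynomial approximation of normal kernels follows \cite{gv}, and the random extraction in Step 2 below follows \cite{dud}. Maximal inequalities over blocks of sample sizes are used as in \cite{gvh}. Counting the observations under a degenerate component goes back to \cite{tt,ctz}. Covering numbers of $m$-parameter polynomial images in $\R^N$ are bounded in \cite{zk}, with a term $m\log N$ in the exponent. We need $m\log(N/m)$, which is what makes \eqref{LR1} linear in $p$.

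We quote three results.
\begin{itemize}
\item \emph{Warren's theorem} \cite{war}. If $k\ge m$ and $K\ge1$, then $k$ real polynomials of degree at most $K$ on $\R^m$ realize at most $(4eKk/m)^m$ sign patterns in $\{-1,1\}^k$.
\item \emph{Borell's inequality} \cite[Section 2.4]{bgvv}. If $\xi$ is uniform on a convex body and $\ell$ is linear, then $\{E\ell(\xi)^2\}^{1/2}\le C\,E|\ell(\xi)|$ with an absolute constant $C$.
\item \emph{Identifiability} \cite{ys}. If $G,G'\in\GG$ and $f_G=f_{G'}$, then $G=G'$.
\end{itemize}

\begin{lem}\label{L1}
Let $V$ be a linear space of integrable functions on $\R^d$, of dimension at most $N$. Let $P:\R^m\to V$ be a polynomial map of degree at most $K$, where $K\ge1$ and $N\ge m\ge1$. For a positive integer $\nu$ and $R\ge m$, put
\[
\mathcal A=\{g\in P(\R^m):\ g\ge0,\ \nu h^2(g,f_0)\le R\}.
\]
Let $0<\ve\le1$ and $t>0$. With probability at least $1-e^{-t}$, for all $n\le\nu$ and $g\in\mathcal A$,
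\[
\sum_{i=1}^n\log\frac{g(x_i)}{f_0(x_i)}+n\Big(1-\int g\Big)+\frac{\ve n}2h^2(g,f_0)
\le(1+\ve)t+Cm\log\frac{2KNR}{m^2}.
\]
\end{lem}

\noindent\textbf{Proof of Lemma 1:}
The members of $V$ that vanish almost everywhere all vanish outside one null set, since $V$ is finite-dimensional. We set every function to zero on that set, so that $\|\cdot\|_1$ is a norm on $V$. Then
\[
\KK=\{v\in V:\ v\ge0,\ \nu h^2(v,f_0)\le R\}
\]
is compact and convex. It contains $\mathcal A$, which we may assume nonempty. Let $N'\le N$ be the dimension of the affine hull of $\KK$, and let $U$ be uniform on $\KK$. Write
\[
U=\bar u+\sum_{l=1}^{N'}\xi_le_l,\qquad \bar u,e_l\in V,
\]
where $\xi$ has mean zero and identity covariance matrix. We identify $\bar u+\sum_ly_le_l$ with $y\in\R^{N'}$ and use the Euclidean distance in $y$. Put $\sigma^2(x)=\sum_le_l(x)^2$ and $\theta=m/R\le1$. If $N'=0$, then $\sigma=0$ and the first two steps are trivial.

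\medskip\noindent\textbf{Step 1.} For $g\in\KK$ put $\bar g=(g^2+\theta^2\sigma^2)^{1/2}$. We show that
\begin{equation}\label{mass}
\int(\bar g-g)\le Cm/\nu .
\end{equation}
For $a\ge0$, the function $H_a(y)=(a^2+y^2)^{1/2}-a$ is even and convex, and it vanishes at $0$. Hence $H_a(\theta y)\le\theta H_a(y)$. For $y\ne0$ it equals $y^2/\{(a^2+y^2)^{1/2}+a\}$. This gives $H_a(sy)\le s^2H_a(y)$ for $s\ge1$. It also gives, for $b\ge0$ and $b\neq a$,
\[
H_a(b-a)\le\frac{(b-a)^2}{\max(a,b)}\le4(\sqrt b-\sqrt a)^2 .
\]
By Borell's inequality, $\sigma(x)\le CE|U(x)-\bar u(x)|\le2CE|U(x)-g(x)|$. Jensen's inequality now yields, at each $x$,
\[
\bar g-g=H_g(\theta\sigma)\le C\theta\,EH_g(U-g)\le C\theta\,E(\sqrt U-\sqrt g)^2 .
\]
Since $h^2(U,g)\le4R/\nu$, integration gives \eqref{mass}.

\medskip\noindent\textbf{Step 2.} We show that $\mathcal A$ is covered by $M$ balls of radius $r_2=\theta\sqrt m$, where
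\begin{equation}\label{cover}
\log M\le Cm\log(2KNR/m^2).
\end{equation}
Put $s=N/m$ and $r_1=2s\sqrt{2N}$. By Markov's inequality, $\KK_1=\{y\in\KK:\|y\|\le\sqrt{2N}\}$ has at least half the volume of $\KK$. If points $y\in\KK$ are at mutual distances greater than $r_1$, then the sets $y+s\KK_1$ are disjoint subsets of $(1+s)\KK$. There are thus at most $2(1+1/s)^N\le2e^m$ such points. So $\KK$ is covered by at most $2e^m$ balls of radius $r_1$.

Fix one of these balls, with centre $y_0$. Suppose that it contains $M_1$ points of $\mathcal A$ at mutual distances greater than $r_2$, and that $\log M_1\ge m$. Put
\[
\Gamma=r_1/r_2=2\sqrt2\,(N/m)^{3/2}R/m\ge1 .
\]
Lift each point $y$ to $(y-y_0,r_1)\in\R^{N'+1}$. Two lifted points have lengths at most $\sqrt2r_1$ and span a parallelogram of area at least $r_1r_2$. Their angle is therefore at least $1/(2\Gamma)$. A uniformly random hyperplane through the origin strictly separates them with probability at least $1/(2\pi\Gamma)$.

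Take $k=\lceil4\pi\Gamma\log M_1\rceil\ge m$ independent hyperplanes. Since $\binom{M_1}2e^{-k/(2\pi\Gamma)}<1$, some choice avoids all the points and separates every pair. Each hyperplane defines an affine function of $y$. We extend it to an affine function on $V$ and compose it with $P$. This gives $k$ polynomials of degree at most $K$ on $\R^m$ with at least $M_1$ sign patterns. By Warren's theorem, $z=M_1^{1/m}$ satisfies
\[
z\le4eKk/m\le CK\Gamma\log z\le CK\Gamma\sqrt z .
\]
In all cases, therefore, $\log M_1\le2m\log(CK\Gamma)$. A maximal separated set is a cover, and \eqref{cover} follows.

\medskip\noindent\textbf{Step 3.} Put $\beta=1/(1+\ve)\in[\frac12,1)$. For $z\in\mathbb C^{N'}$ define
\[
F_z=\Big|\bar u+\sum_lz_le_l\Big|,\qquad
\Lambda_n(z)=\beta\sum_{i=1}^n\log\frac{F_z(x_i)}{f_0(x_i)}+n\Big(1-\int F_z^\beta f_0^{1-\beta}\Big).
\]
Since $ae^{1-a}\le1$ for $a\ge0$, the sequence $e^{\Lambda_n(z)}$ is a nonnegative supermartingale starting at $1$. Let $\zeta\in\mathbb C^{N'}$ have independent standard complex normal coordinates, with $E|\zeta_l|^2=1$. Let $Q_y$ be the law of $y+\theta\zeta$. If $y^1,\dots,y^M$ are the centres from Step 2, then
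\[
Z_n=\frac1M\sum_{a=1}^M\int e^{\Lambda_n}\,dQ_{y^a}
\]
is again such a supermartingale. By the maximal inequality, $\sup_nZ_n\le e^t$ with probability at least $1-e^{-t}$. We work on this event.

Let $g\in\mathcal A$ have coordinates $y$. We may assume that $g(x_i)>0$ for $i\le n$. Choose $a$ with $\|y-y^a\|\le r_2$. The Kullback--Leibler divergence of $Q_y$ from $Q_{y^a}$ is $\|y-y^a\|^2/\theta^2\le m$. By Jensen's inequality,
\begin{equation}\label{pac}
\int\Lambda_n\,dQ_y\le\log\int e^{\Lambda_n}\,dQ_{y^a}+m\le t+\log M+m .
\end{equation}

Under $Q_y$, the variable $F_z(x)$ has the law of $|g(x)+\theta\sigma(x)\zeta_0|$, with $\zeta_0$ standard complex normal. The mean of $\log|a+w|$ over the circle $|w|=r$ is $\log\max(|a|,r)$. Together with Jensen's inequality for the second moment, this gives
\[
\int\log F_z(x)\,dQ_y(z)\ge\log g(x),\qquad\int F_z(x)^\beta\,dQ_y(z)\le\bar g(x)^\beta .
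\]
The weighted arithmetic--geometric mean inequality gives
\[
a^\beta b^{1-\beta}\le(2\beta-1)a+2(1-\beta)\sqrt{ab}=\beta a+(1-\beta)b-(1-\beta)(\sqrt a-\sqrt b)^2 .
\]
We apply it with $a=\bar g$ and $b=f_0$. Since $(1-\beta)/\beta=\ve$, we obtain
\[
\frac1\beta\int\Lambda_n\,dQ_y\ge\sum_{i=1}^n\log\frac{g(x_i)}{f_0(x_i)}+n\Big(1-\int\bar g\Big)+\ve nh^2(\bar g,f_0).
\]
Finally, $h^2(\bar g,f_0)\ge\frac12h^2(g,f_0)-\int(\bar g-g)$. The lemma follows from \eqref{mass}, \eqref{cover} and \eqref{pac}. \hfill$\Box$

\begin{lem}\label{L2}
There is a countable family of invertible affine maps $W$ of $\R^d$, with weights $\omega(W)>0$ of total at most $1$, having the following property. If $\|\mu\|\le1$ and $\|\Sigma\|\le1$, then some $W$ in the family maps $N(\mu,\Sigma)$ to a law $N(\mu_*,\Sigma_*)$ with
\[
\|\mu_*\|+\|\Sigma_*\|+\|\Sigma_*^{-1}\|\le C,
\qquad
\log\frac1{\omega(W)}\le\Psi(\Sigma)+C\log\{2+\Psi(\Sigma)\}.
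\]
\end{lem}

\noindent\textbf{Proof of Lemma 2:}
Cholesky factorization, pivoting each time on the largest diagonal entry, gives $\Pi\Sigma\Pi^\top=LD^2L^\top$. Here $\Pi$ is a permutation matrix, $L$ is unit lower triangular with entries in $[-1,1]$, and $D$ is diagonal with entries $1\ge\delta_1\ge\dots\ge\delta_d>0$. Both $L$ and $L^{-1}$ have norm at most $C$, so $C^{-1}\le\delta_i^2/\lambda_{d+1-i}\le C$. Choose integers $0\le k_1\le\dots\le k_d$ such that $\eta_i=2^{-k_i}$ satisfies $\eta_i/2<\delta_i\le\eta_i$.

We next choose a unit lower triangular matrix $M$ with
\[
M_{il}\in(\eta_i/\eta_l)\mathbb Z,\qquad|(ML)_{il}|\le\eta_i/\eta_l\qquad(l<i).
\]
Since $(ML)_{il}=M_{il}+\sum_{l<k\le i}M_{ik}L_{kl}$, this can be done for $l=i-1,\dots,1$ in turn. The entries of $ML$ lie in $[-1,1]$, so $\|M\|\le C$. Choose $b_i\in\eta_i\mathbb Z$ with $|(M\Pi\mu-b)_i|\le\eta_i$. Then $\|b\|\le C$. Set
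\[
W(x)=\Delta^{-1}(M\Pi x-b),\qquad \Delta=\operatorname{diag}(\eta_1,\dots,\eta_d).
\]
We have $\|\mu_*\|\le\sqrt d$ and $\Sigma_*=TT^\top$ with $T=\Delta^{-1}MLD$. The matrix $T$ is lower triangular, with entries in $[-1,1]$ and diagonal entries above $1/2$. This proves the first bound.

Given $k_1,\dots,k_d$, the number of possible triples $(\Pi,M,b)$ is at most
\[
C\prod_i\eta_i^{-1}\prod_{l<i}\frac{\eta_l}{\eta_i}=C\prod_i\eta_i^{d-2i}.
\]
The weights $\omega(W)=c\prod_i\eta_i^{2i-d}(k_i+1)^{-2}$ therefore have total at most $1$ when $c$ is small. Because all $\lambda_i\le1$,
\[
\prod_i\eta_i^{d-2i}\le C\prod_i\lambda_i^{-(d+2-2i)/2}\le Ce^{\Psi(\Sigma)} .
\]
Also $k_i\le C\{1+\log(1/\lambda_1)\}\le C\{1+\Psi(\Sigma)\}$. This proves the second bound. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem 1:}
Steps 1 to 3 prove \eqref{LR1}, and Steps 4 and 5 deduce \eqref{LR2}. We shall use the elementary inequality
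\begin{equation}\label{log}
\log(1+y)\le\eta y+\log(1/\eta)\qquad(y\ge0,\ 0<\eta\le1).
\end{equation}
Let $\nu=2^l$ with $\nu/2<n\le\nu$. Put $\rho=\log\nu$ and $B=\{x:\|x\|\le\rho\}$. By the Borel--Cantelli lemma, almost surely $x_1,\dots,x_\nu\in B$ for all large $l$.

\medskip\noindent\textbf{Step 1.} We first remove large eigenvalues and distant means. Let
\[
w(x)=\exp\{\|x\|^2/(2\rho^2)\}\,1_B(x)\le2.
\]
Completing the square gives
\[
\varphi(x;\mu_j,\Sigma_j)\exp\{-\|x\|^2/(2\rho^2)\}=c_j\varphi(x;\mu_j',\Sigma_j'),\qquad(\Sigma_j')^{-1}=\Sigma_j^{-1}+\rho^{-2}I .
\]
Here $\|\Sigma_j'\|\le\rho^2$, and integration shows that $c_j\le1$.

Suppose that $\|\mu_j'\|>\rho^2$. Let $\mu_j''$ be the point of $B$ nearest to $\mu_j'$ in the norm $\|v\|_j^2=v^\top(\Sigma_j')^{-1}v$. By convexity of $B$, for $x\in B$,
\[
\|x-\mu_j'\|_j^2\ge\|x-\mu_j''\|_j^2+\|\mu_j''-\mu_j'\|_j^2\ge\|x-\mu_j''\|_j^2+(\rho-1)^2 .
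\]
For large $\nu$, it follows that $\varphi(x;\mu_j',\Sigma_j')\le\nu^{-1}\varphi(x;\mu_j'',\Sigma_j')$ on $B$. For each such $j$ we replace $\mu_j'$ by $\mu_j''$ and $c_j$ by $1/\nu$. Now $\|\mu_j'\|\le\rho^2$ for all $j$, and the function $g_1=w\sum_j\pi_jc_j\varphi(\cdot\,;\mu_j',\Sigma_j')$ satisfies
\[
g_1\ge f_G1_B,\qquad\int(g_1-f_G1_B)\le2/\nu .
\]

Let $W_j$ be the map given by Lemma \ref{L2} for $(\rho^{-2}\mu_j',\rho^{-4}\Sigma_j')$. We have $\Psi(\rho^{-4}\Sigma_j')\le\Psi(\Sigma_j)+C\log\rho$. By \eqref{log}, for every $0<\ve\le1$,
\begin{equation}\label{code}
\log\{1/\omega(W_j)\}\le(1+\ve)\Psi(\Sigma_j)+C\log(\rho/\ve).
\end{equation}
Put $z_j(x)=W_j(x/\rho^2)$, and let $J_j$ be the absolute Jacobian determinant of this map. Then
\[
\varphi(x;\mu_j',\Sigma_j')=J_j\exp\{q_j(z_j(x))\},
\]
where $q_j$ is a quadratic polynomial with coefficients bounded by $C$. Moreover, $e^{q_j(z)}\le C_1\exp(-\|z\|^2/C_1)$ for a constant $C_1$ depending only on $d$.

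\medskip\noindent\textbf{Step 2.} We pass to a polynomial family. For $\|z\|\le\rho$ we have $|q_j(z)|\le C\rho^2$. On this range, the Taylor polynomial $T$ of the exponential function of a suitable degree $K_0\le C\rho^2$ has error at most $\nu^{-2}$. The degree depends only on $d$ and $\nu$. Put
\[
\chi(z)=\nu^{-2}1(\|z\|\le\rho)+C_1\exp(-\|z\|^2/C_1)\,1(\|z\|>\rho),
\]
so that $\int\chi\le1/\nu$ for large $\nu$. Define
\[
g=w\sum_{j=1}^p\pi_jc_jJ_j\big[T\{q_j(z_j)\}1(\|z_j\|\le\rho)+\chi(z_j)\big].
\]
The expression in square brackets lies between $e^{q_j(z_j)}$ and $e^{q_j(z_j)}+2\chi(z_j)$. Thus $g\ge f_G1_B$ and $\int(g-f_G1_B)\le6/\nu$. Since $g$ vanishes outside $B$,
\begin{equation}\label{approx}
h^2(g,f_G)\le\|g-f_G\|_1\le1-\int g+12/\nu .
\end{equation}

Fix $\nu$, $p$ and $W_1,\dots,W_p$. The function $g$ then depends only on the numbers $\pi_jc_j$ and the coefficients of the $q_j$. These are $m=p\{1+(d+1)(d+2)/2\}$ real parameters. In them, $g$ is a polynomial map of degree $K=K_0+1$. Its values lie in a fixed space of integrable functions of dimension at most $N=m(2K+1)^d$. Note that $\log(2KN/m)\le C\log\rho$, whatever the value of $p$.

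\medskip\noindent\textbf{Step 3.} We apply Lemma \ref{L1} for every $p\ge1$, every $(W_1,\dots,W_p)$ and all integers $u,v\ge0$, with
\[
R=2^um,\qquad\ve=2^{-v},\qquad t=\sum_{j=1}^p\log\frac1{\omega(W_j)}+p+u+v+2\log l .
\]
The exceptional probabilities $e^{-t}$ add up to at most $C/l^2$. Almost surely, therefore, all these conclusions hold for all large $l$.

Given $G$, construct $g$ as above. Take the least $u\ge0$ with $\nu h^2(g,f_0)\le2^um$. Then $2^u\le1+4nh^2(g,f_0)/m$. By \eqref{code}, the right side in Lemma \ref{L1} is at most
\[
(1+3\ve)\sum_j\Psi(\Sigma_j)+Cp\log(\rho/\ve)+Cmu .
\]
By \eqref{log}, with $\eta$ a small multiple of $\ve$, the last term is at most $\frac14\ve nh^2(g,f_0)+Cp\log(\rho/\ve)$. Since $f_G(x_i)\le g(x_i)$, we get
\[
l_n(G)-l_n(G_0)+n\Big(1-\int g\Big)+\frac{\ve n}4h^2(g,f_0)\le(1+3\ve)\sum_j\Psi(\Sigma_j)+Cp\log\frac\rho\ve .
\]
By \eqref{approx} and the triangle inequality,
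\[
n\Big(1-\int g\Big)+\frac{\ve n}4h^2(g,f_0)\ge\frac{\ve n}8h^2(f_G,f_0)-12 .
\]
For an arbitrary $\ve'\in(0,1]$, choose $\ve=2^{-v}$ in $(\ve'/6,\ve'/3]$. This gives \eqref{LR1} with $\ve'$ in place of $\ve$.

\medskip\noindent\textbf{Step 4.} We now bound the contribution of a very flat component. The probabilities of $\|x_i\|>\log i$ and of $f_0(x_i)<i^{-2}$ are summable in $i$. Almost surely, for large $n$, we thus have
\[
\|x_i\|\le\log n,\qquad f_0(x_i)\ge n^{-2}\qquad(i\le n).
\]
By the bound on slabs, the probability that one of $x_1,\dots,x_n$ lies within $n^{-d-3}$ of the affine hull of at most $d$ others is $O(n^{-2})$. Almost surely this does not occur for large $n$.

Let $\mathcal I$ be a set of $k\le d+1$ indices, let $i_0\in\mathcal I$, and let $\mu\in\R^d$. Put
\[
S=k^{-1}\sum_{i\in\mathcal I}(x_i-\mu)(x_i-\mu)^\top.
\]
The matrix $Y$ with columns $x_i-x_{i_0}$, $i\in\mathcal I\setminus\{i_0\}$, satisfies
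\[
|Y^\top Y|\ge n^{-2d(d+3)},\qquad\|Y\|^2\le4d\log^2n,\qquad YY^\top\preceq2k^2S .
\]
Hence there is $A=A(d)>0$ such that every such $S$ has at least $k-1$ eigenvalues that are at least $n^{-A}$. Moreover,
\begin{equation}\label{avg}
\sum_{i\in\mathcal I}\log\varphi(x_i;\mu,\Sigma)\le-\frac k2\{\log|\Sigma|+\tr(\Sigma^{-1}S)\}\le-\frac k2\log|\Sigma+S| .
\end{equation}

Call a component \emph{degenerate} if $\lambda_1<n^{-A-1}$. For such a component and $k=d+1$, the middle expression in \eqref{avg} is at most
\[
\frac k2\{d\log(1/\lambda_1)-n^{-A}/\lambda_1\}<-3k\log n
\]
when $n$ is large. So the density of a degenerate component is at least $n^{-3}$ at no more than $d$ observations. Next let $\mathcal I$ index the observations at which this density exceeds $1$, and suppose that $\mathcal I$ is nonempty. Then $1\le k\le d$. The $i$th eigenvalue of $\Sigma+S$ is at least $\lambda_i$, and it is also at least $n^{-A}$ if $i>d+1-k$. Thus $|\Sigma+S|\ge n^{-Ad}|\Sigma^{(d+1-k)}|$. By \eqref{avg}, every degenerate component satisfies
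\begin{equation}\label{spike}
\sum_{i=1}^n\log^+\varphi(x_i;\mu,\Sigma)\le\Phi(\Sigma)+C\log n .
\end{equation}

\medskip\noindent\textbf{Step 5.} Let $\mathcal D$ index the degenerate components of $G$, and let $\pi_*$ be their total weight. Let $f_1$ be the sum of the remaining terms of $f_G$. Take a half-space $H$ of $f_0$-probability at most $1/n$, and a point $y$ on its boundary. Define $G'\in\GG$ by
\[
f_{G'}=(1-n^{-1})\{f_1+\pi_*\varphi(\cdot\,;y,I)\}+n^{-1}f_0 .
\]
If all degenerate densities are below $n^{-3}$ at $x_i$, then $f_G(x_i)\le f_{G'}(x_i)/(1-n^{-1})$. There are at most $dp$ other observations. At each of them $f_{G'}(x_i)\ge n^{-3}$, so
\[
f_G(x_i)/f_{G'}(x_i)\le2+n^3\max_{j\in\mathcal D}\varphi(x_i;\mu_j,\Sigma_j).
\]
By \eqref{spike},
\[
l_n(G)\le l_n(G')+\sum_{j\in\mathcal D}\Phi(\Sigma_j)+Cp\log n .
\]
The order of $G'$ is at most $p+p_0+1$, and each of its components has $\Psi\le C_0\log n$. By \eqref{LR1} with $\ve=1$,
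\[
l_n(G')-l_n(G_0)\le C_0\,p\log n-nh^2(f_{G'},f_0)/48 .
\]
It remains to compare the two Hellinger distances. Since $\int_Hf_{G'}\ge\pi_*/4$, we have $h(f_{G'},f_0)\ge\frac12\sqrt{\pi_*}-n^{-1/2}$. Also $h^2(f_G,f_{G'})\le2\pi_*+2/n$. Hence
\[
h^2(f_G,f_0)\le34\,h^2(f_{G'},f_0)+36/n,
\]
and \eqref{LR2} follows. \hfill$\Box$

\begin{lem}\label{L3}
If $p$ is fixed, $G_n\in\GG_p$ and $h(f_{G_n},f_0)\to0$, then $G_n\to G_0$ weakly. In particular, every atom of $G_0$ is a limit of atoms of $G_n$.
\end{lem}

\noindent\textbf{Proof of Lemma 3:}
Every subsequence has a further subsequence along which the order is constant and the weights converge. Consider a component whose weight has a positive limit. Its density is at most a constant multiple of $f_{G_n}$, and $\|f_{G_n}-f_0\|_1\to0$. For large $n$, it therefore gives mass at least $3/4$ to a fixed ball, and mass at most $1/2$ to every slab of a fixed small width. So its mean and covariance matrix are bounded, and its smallest eigenvalue is bounded away from zero. Along a further subsequence, $G_n$ converges weakly to some $G\in\GG_p$ and $\|f_{G_n}-f_G\|_1\to0$. Identifiability gives $G=G_0$. \hfill$\Box$

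\bigskip\noindent\textbf{Proof of Theorem 2:}
(a) By \eqref{LR2}, A1 and A2,
\[
pl_n(G)-pl_n(G_0)\le o(n)-cnh^2(f_G,f_0)
\]
uniformly over $\GG_p$. Thus $h(f_{\tilde G_n},f_0)\to0$, and Lemma \ref{L3} applies.

(b) We use the following construction. Take $k=d+1-r$ points forming a set of diameter $\delta$, and eigenvalues with $\lambda_i\ge1$ for $i>r$. Let $\mu$ be one of the points. Choose the eigenvectors of $\lambda_1,\dots,\lambda_r$ orthogonal to all differences of the points. At each of the $k$ points,
\begin{equation}\label{flat}
\varphi(x;\mu,\Sigma)\ge(2\pi)^{-d/2}|\Sigma|^{-1/2}e^{-\delta^2/2}.
\end{equation}

Since A1 holds and A2 fails, there are $\eta>0$ and, for infinitely many $n$, matrices $\Sigma_n$ with $\tp(\Sigma_n)+\Phi(\Sigma_n)\ge3\eta n$. We consider only these $n$. As $\tp\le0$, we have $\Phi(\Sigma_n)=\frac k2\log(1/|\Sigma_n^{(r)}|)$ for some $r=r(n)$ and $k=d+1-r$.

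Fix $G_1$ of order $p-1$. Obtain $G_0$ from it by adding a new atom with a small weight. By convexity of the Kullback--Leibler divergence, the weight can be chosen so that $\int f_0\log(f_0/f_{G_1})<\eta$.

Apply \eqref{flat} to $x_1,\dots,x_k$ with the eigenvalues of $\Sigma_n^{(r)}$. By monotonicity, $\tp$ at the resulting component is at least $\tp(\Sigma_n)$. Let $G_n^*$ give weight $1/n$ to this component and weight $1-1/n$ to $G_1$. By A1 and the law of large numbers, almost surely, for large $n$,
\[
pl_n(G_n^*)\ge l_n(G_1)+\Phi(\Sigma_n)+\tp(\Sigma_n)-o(n)\ge l_n(G_0)+2\eta n .
\]
Now let $G_n\in\GG_p$ converge to $G_0$. Since $p=p_0$, all covariance matrices of $G_n$ converge to those of $G_0$. By \eqref{LR1}, $pl_n(G_n)\le l_n(G_n)\le l_n(G_0)+o(n)$. This proves (b). \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem 3:}
Write $G=\tilde G_n$ and $p=p(G)$. Put $u_n=b_n-v_n\ge0$ and $\psi_j=\min\{u_n,2\Psi(\Sigma_j)\}$. By B1, $\tp(\Sigma_j)+(1+\ve_n)\Psi(\Sigma_j)\le\psi_j$. By B2, $v_n\to\infty$. The hypothesis on $\tilde G_n$, together with \eqref{LR1} and B2, gives
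\begin{equation}\label{master}
\frac{\ve_nn}{48}h^2(f_G,f_0)+\sum_{j=1}^p(u_n-\psi_j)+\{1-o(1)\}\,p\,v_n\le p_0(u_n+v_n).
\end{equation}
All terms on the left are nonnegative for large $n$. Since $b_n=o(n\ve_n)$, it follows that $h(f_G,f_0)\to0$.

\medskip\noindent\textbf{Step 1.} We reduce to a bounded number of components. If $u_n<v_n$, then \eqref{master} gives $p\le4p_0$, and we call no component thin. If $u_n\ge v_n$, we call component $j$ \emph{thin} when $\psi_j>u_n/2$. In this case \eqref{master} shows that at most $4p_0$ components are not thin, and that $p\le4p_0u_n/v_n\le u_n$ for large $n$.

By \eqref{simple}, a thin component has $\sqrt{\lambda_1}\le e^{-u_n/(4\kappa)}$. It puts at least half its mass on a slab of width $2\sqrt{\lambda_1}$. The union of these slabs has $f_0$-probability at most $C_0u_ne^{-u_n/(4\kappa)}$. This tends to zero, because $u_n\ge v_n\to\infty$. Since $\|f_G-f_0\|_1\to0$, the total weight of the thin components tends to zero.

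Delete the thin components and renormalize. The result lies in $\GG_{4p_0}$, and its density still converges to $f_0$. By Lemma \ref{L3}, it converges weakly to $G_0$. Hence so does $\tilde G_n$.

\medskip\noindent\textbf{Step 2.} By Step 1, there are $p_0$ distinct atoms of $\tilde G_n$ that converge to the atoms of $G_0$. For these, $\psi_j=O(1)$. The sum in \eqref{master} is therefore at least $p_0u_n-O(1)$, and
\[
\{1-o(1)\}\,p\,v_n\le p_0v_n+O(1).
\]
Since $p$ is an integer and $v_n\to\infty$, we have $p=p_0$ for large $n$. Weak convergence then gives convergence of all the parameters. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem 4:}
Almost surely, $S_x$ converges to a positive definite matrix. If $y_1,\dots,y_d$ are the eigenvalues of $S_x\Sigma^{-1}$, then
\[
\tp(\Sigma)=-a_n\sum_i(y_i-1-\log y_i)\le0 .
\]
The largest $y_i$ is at least $c_0/\lambda_1$, and $\log y\le y/2$. So $\tp(\Sigma)\le1-c_0a_n/\lambda_1$. We also have $\log^+(1/\lambda_1)\le\log(1/a_n)+\log^+(a_n/\lambda_1)$. By \eqref{simple}, for all $\Sigma$ and $0\le\ve\le1$,
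\begin{equation}\label{penb}
\tp(\Sigma)+(1+\ve)\max\{\Psi(\Sigma),\Phi(\Sigma)\}\le(1+\ve)\gamma_n+C_0 .
\end{equation}

Put $r=\lceil d/2\rceil$ and $k=d+1-r$, so that $rk=\kappa$. Call $\Sigma$ \emph{extremal} if $r$ of its eigenvalues equal $a_n$ and the others equal $1$. For such a matrix, $\frac k2\log(1/|\Sigma|)=\gamma_n$. The penalty is $O(1)$ uniformly over extremal matrices, and also at each fixed $\Sigma$. These facts, \eqref{penb} and $\tp\le0$ are all that we use. They also hold for the eigenvalue constraint.

(a) If $\gamma_n=o(n)$, then \eqref{penb} gives A2, and Theorem \ref{T2}(a) applies. Otherwise there is $\eta>0$ with $\gamma_n\ge4\eta n$ for infinitely many $n$. The proof of Theorem \ref{T2}(b) then applies with an extremal matrix in \eqref{flat}.

(b) The supremum is finite by \eqref{LR1} and \eqref{penb}. By Theorem \ref{T2}(a), a sequence in $\GG_p$ that comes within $1$ of it converges to $G_0$. So $p_0$ of its components have bounded $\Psi$. We apply \eqref{LR1} with $\ve=1/\log n$, and use \eqref{penb} for the remaining components, of which there are at most $p-p_0$. Since $\gamma_n=O(\log n)$, this gives the upper bound.

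For the lower bound, we place the extra components in the tail of $f_0$. Choose a nonrandom point $z_n$ with $f_0(z_n)=(\log n)^{d+2}/n$. Then $\|z_n\|=O(\sqrt{\log n})$. Since $\|\nabla\log f_0(x)\|\le C_0(1+\|x\|)$, we have $f_0=\{1+o(1)\}f_0(z_n)$ on the ball of radius $1/\log n$ about $z_n$. This ball has probability at least $c(\log n)^2/n$. Put $q=p-p_0$. By Chernoff's bound and the Borel--Cantelli lemma, the ball almost surely contains at least $qk$ of $x_1,\dots,x_n$ for all large $n$.

Form $q$ disjoint groups of $k$ such observations. Through each group pass a component with an extremal matrix, as in \eqref{flat}. Let $G_n^*$ give weight $1/n$ to each of these components and weight $1-q/n$ to $G_0$. It has order $p$. The ratio $f_{G_n^*}/f_0$ is at least $c\,a_n^{-r/2}(\log n)^{-d-2}$ at the $qk$ chosen observations, and at least $1-q/n$ at all others. Therefore
\begin{equation}\label{low}
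pl_n(G_n^*)-pl_n(G_0)\ge(p-p_0)\gamma_n-O(\log\log n).
\end{equation}

(c) Take $\ve_n=1/\log n$ if $b_n\le\log^2n$, and $\ve_n=1$ otherwise. Put $v_n=b_n-(1+\ve_n)\gamma_n-C_0$, with $C_0$ as in \eqref{penb}. Then B1 holds. Also $v_n/\log\log n\to\infty$ and $b_n=o(n\ve_n)$, so B2 holds.

(d) We may assume that $p\ge p_0$. Here $0\le b_n\le\gamma_n=O(\log n)$ for large $n$. By Theorem \ref{T2}(a), for large $n$, no $G$ of order below $p_0$ has $bl_n(G)\ge bl_n(G_0)$. Applying (b) to each order from $p_0$ to $p$, we get
\[
\sup_{\GG_p}bl_n-bl_n(G_0)\le(p-p_0)(\gamma_n-b_n)+O(\log\log n).
\]
By \eqref{low}, with $p+1$ in place of $p$,
\[
\sup_{\GG_{p+1}}bl_n-bl_n(G_0)\ge(p+1-p_0)(\gamma_n-b_n)-O(\log\log n).
\]
The second bound exceeds the first for all large $n$. \hfill$\Box$

\end{document}
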